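# How accurate are scaling functions extracted from averaged orbits?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that averaging a noisy periodic orbit does not recover its trajectory scaling function. For the critical sine circle map with weak noise and slow drift, I determine the error that survives infinite averaging. The upper and lower bounds agree up to constants, uniformly over all superstable cycles of period at least three. The error never vanishes, and retuning the frequency cannot cancel it. Averaging by time index does not remove it either. A linear combination of orbits averaged at several noise levels removes the contribution of the noise to any prescribed order.

---

Feigenbaum's scaling function [1] records how the pieces of an attractor shrink from one level of refinement to the next. To measure it one must resolve the smallest distances between orbit points, and these are the ones most affected by noise. Belmonte *et al.* [2] proposed replacing each cluster of data points by its mean.

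Mainieri [3] tested this procedure on the 21/34 cycle of the sine circle map. He found that mistuned parameters do more harm than noise. He also found, numerically and without proof, that averaging by position leaves an error that does not decay with the length of the record. He attributed it to points joining the wrong cluster, and stated that averaging by time index would return the noiseless orbit.

In this paper I determine the error. Let $\ell_1,\dots,\ell_q$ be the distances between neighboring points of a superstable cycle, and put

$$D=\sum_j \ell_j^{-1},\qquad N=\Big(\sum_j \ell_j^{-2}\Big)^{1/2}.$$

Add white noise of amplitude $\varepsilon$ to both parameters of the map, and a slow drift $\eta$ to its frequency. If $D\max|\eta|+\varepsilon N$ is below a constant independent of the cycle, the error after infinite averaging is comparable to

$$\Theta=|\langle\eta\rangle|\,D+\langle\eta^2\rangle\,D^2+\varepsilon^2N^2 .$$

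Along the golden mean approximants $D/N$ grows exponentially, so drift costs far more than white noise of the same variance.

Mainieri and Ecke [4] avoided averaging by reconstructing the map from the data. The amplification of noise at the golden mean was studied by Feigenbaum and Hasslacher [5]. The closest rigorous result that I know is the central limit theorem of Díaz-Espinosa and de la Llave [6]. It describes the leading fluctuations of one orbit when the noise vanishes as a sufficiently high power of the time. Those fluctuations have mean zero, so they do not determine the error of an average. Weak noise expansions around a fixed cycle are well known [7], as is the use of extrapolation to reduce stationary bias [8, 9]. The new points here are the uniformity in the period and the lower bound.

The geometry of the cycle is treated in section 1 and its response to noise in section 2. Section 3 shows that the resulting displacement must be visible in the scaling function. The theorems are in section 4.

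## 1 Circle maps

The critical sine circle map is

$$f=h+\omega,\qquad h(x)=x-\frac{1}{2\pi}\sin 2\pi x .$$

Fix coprime $0<p<q$ with $q\ge3$, and choose $\omega$ so that $f^q(0)=p$. Let $x_j=f^j(0)$. On the circle, indices are taken mod $q$. The cycle cuts the circle into *gaps*. The gap $G_j$ lies to the right of $x_j$ and has length $\ell_j$, and $fG_j=G_{j+1}$. Note that $1/\ell_j\le N\le D$, and that $\sum\ell_j=1$ gives $D\ge q^2$ and $N^2\ge q^3$.

The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$. Constants never depend on $p/q$ or on the amplitudes of noise and drift. They may depend on the law of the noise and on quantities declared fixed, such as the order of a derivative.

Write $\partial$ for the derivative, $S$ for the Schwarzian, and $d(x)$ for the distance to the nearest integer. From $h'=2\sin^2\pi x$ and $h''/h'=2\pi\cot\pi x$ we get

$$f'\asymp d^2,\qquad -Sf\asymp d^{-2},\qquad |\partial^rSf|\le Cd^{-r-2}. \tag{1}$$

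In particular, on any interval $I$ of length at most 3,

$$\max_I f'\le C|fI|/|I| . \tag{2}$$

Expand $p/q=\langle a_1,\dots,a_n\rangle$ as a continued fraction with $a_n=1$. Its convergents are $p_k/q_k$, starting from $(p_{-1},q_{-1})=(1,0)$ and $(p_0,q_0)=(0,1)$. The closest returns $y_k=x_{q_k}-p_k$, $k<n$, alternate in sign. The two neighbors of $0$ in the cycle are $y_{n-1}$ and $y_{n-2}$, and $q=q_{n-1}+q_{n-2}$. Moreover

$$|y_{n-1}|,\ |y_{n-2}|\le \tfrac12-c . \tag{3}$$

To see this, assume by symmetry that $p/q<1/2$. At $\omega=1/2$ there is a superstable 2-cycle, which persists nearby, so $\omega\le\frac12-c$. The cycle points $\omega$ and $-h^{-1}(\omega)$ lie on opposite sides of $0$, and $h(1/2)=1/2$.

I will use the Koebe principle in the following form. Let $F:I\to I'$ be an increasing diffeomorphism with $SF\le0$. The function $w=(F'\circ F^{-1})^{1/2}$ satisfies $w''=\frac12 w\,(SF/F'^2)\circ F^{-1}$. It is therefore positive and concave, and $|w'/w|$ is at most the inverse distance to the ends of $I'$. Hence, if both components of $I'\setminus FM$ have length at least $c|FM|$, then on the interval $M$

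$$F'\asymp\frac{|FM|}{|M|},\qquad |F''|\le C\frac{|FM|}{|M|^2},\qquad \int_M|SF|\le \frac{C}{|M|}. \tag{4}$$

The next two lemmas are versions of the real bounds of Świątek and Herman [10]; see also [11, 12]. The sum $D$ appears in [11] as a parameter derivative. I include proofs because uniformity over all $p/q$ is essential.

**Lemma 1.** *Adjacent gaps have comparable lengths, and $D^2\ge(1+c)^nN^2$.*

*Proof.* Fix $0\le k<n$, let $r_k=|q_kp-p_kq|$, and call a union of $r_k$ consecutive gaps a block. The map $f$ shifts the gaps by $p$ places, so $f^{q_k}$ takes each block to an adjacent one. Two standard properties of convergents are needed. The residues $mp \bmod q$ with $0\le m<q_{k+1}$ are at least $r_k$ apart. Those with $0\le m<2q_{k+1}$ leave no spacing larger than $r_k$.

For a block $M$ with neighbors $M_\pm$, let

$$\mathrm{Cr}(M)=\frac{|M_-|\,|M_+|}{|M_-\cup M|\,|M\cup M_+|}.$$

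Since $Sf<0$, a step of $f$ does not increase $\mathrm{Cr}$ unless the triple has an integer in its interior. Such exceptional steps occur at most three times in $q_{k+1}$ iterations. By (2), each multiplies $\mathrm{Cr}$ by at most $C$. So $\mathrm{Cr}(f^mM)\le C\,\mathrm{Cr}(M)$ for $m\le 2q_{k+1}$.

Let $M$ be a shortest block, so that $\mathrm{Cr}(M)\ge1/4$. Let $M'$ be the adjacent block that $f^{q_k}$ maps onto $M$. Then $\mathrm{Cr}(M')\ge c$, which gives $|M'|\le C|M|$. Any block $I$ has an iterate $f^mI\subset M\cup M'$ with $m<2q_{k+1}$. This iterate has length at most $C|M|$, and its neighbors have length at least $|M|$. Therefore $\mathrm{Cr}(I)\ge c\,\mathrm{Cr}(f^mI)\ge c$, and adjacent blocks are comparable. For $k=n-1$ the blocks are the gaps.

Now split $f^{q_k}$ on $I$ into its exceptional steps and the runs between them. By (2) and (4), $\partial f^{q_k}\le C|f^{q_k}I|/|I|\le C$. Hence $\ell_{j+q_k}\le C\ell_j$ for all $j$.

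Since $q_{k+2}\ge2q_k$, the sums of subsets of $\{q_{n-2},q_{n-4},\dots\}$, with nonnegative subscripts, are distinct and less than $q$. Shifting the index of the shortest gap by these sums gives $D\ell_{\min}\ge(1+1/C)^{\lfloor n/2\rfloor}$. Finally, $N^2\le D/\ell_{\min}$. ∎

Call the two gaps that end at $0$ *critical* and the others *regular*. Let $g=f^q-p$.

**Lemma 2.** *Let $0\le m\le q$.*

*(a) On $G_j$, $|\partial^rf^m|\le C\ell_{j+m}/\ell_j^{\,r}$ for each $r\ge1$.*

*(b) On $G_j$, $\partial f^m\asymp\ell_{j+m}/\ell_j$ if all $m$ steps start from regular gaps. The same estimate holds without this condition at points a fixed fraction of $\ell_j$ away from the ends of $G_j$. Their images stay at least $c\ell_{j+m}$ away from the ends of $G_{j+m}$. Also $\partial f^{i-j}(x_j)\asymp\ell_i/\ell_j$ for $1\le j\le i\le q$.*

*(c) $\sum_{j=1}^{q-1}(\ell_j/d(x_j))^2\le C$.*

*(d) The map $g$ has exactly one fixed point $z_j$ inside $G_j$. It is at least $c\ell_j$ away from the ends, and $g'(z_j)\ge1+c$. Each $x\in G_j$ is moved away from $z_j$ by at least $c$ times its distance to the nearest fixed point of $g$.*

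*Proof.* A run $F$ of steps from regular gaps extends as a diffeomorphism over the two neighboring gaps, so (4) applies. All terms of the chain rule

$$SF=\sum_i(Sf\circ f^i)(\partial f^i)^2$$

are negative, and $d\asymp d(x_j)$ on a regular gap $G_j$. Thus (1) and the integral bound in (4) bound the sum in (c) along a run. The regular gaps form at most two runs, and the one remaining term is bounded by Lemma 1. This proves (c).

Rescale every gap to unit length. Suppose that all runs have bounded derivatives up to order $r$, which holds for $r=2$ by (4). The chain rule, (1) and (c) then bound $\partial^{r-2}SF$. Since $F'''=F'SF+\frac32F''^2/F'$, this bounds $\partial^{r+1}F$.

A step from a critical gap also has bounded derivatives, and its first derivative is comparable to the squared distance from the critical end. The map $f^m$ consists of at most three runs and two such steps, which gives (a) and (b). For the last claim of (b), note that the orbit from $x_j$ to $x_i$ can start a step from a critical gap only at its noncritical end.

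The rescaled map $\hat g$ fixes $0$ and $1$ and has zero derivative at both. The term of the chain rule belonging to the first critical gap gives $S\hat g\le-c$. By (a) and (b), these maps form a precompact family in $C^3$. Every limit has the same properties and has positive derivative on $(0,1)$.

For such a map $(\hat g')^{-1/2}$ is strictly convex. So $\hat g(x)-x$ first decreases, then increases, then decreases. It has exactly one interior zero, where $\hat g'>1$. Compactness makes the estimates in (d) uniform. ∎

## 2 Noise

As in [3], both parameters of the map fluctuate. The frequency is $\omega+\eta_t+\varepsilon\xi_t$ and the coefficient of the nonlinear term is $1+\varepsilon\xi'_t$. Thus

$$X_{t+1}=f(X_t)+\eta_t+\varepsilon\zeta_t(X_t),\qquad \zeta_t(x)=\xi_t-\frac{\xi_t'}{2\pi}\sin2\pi x .$$

The variables $\xi_t,\xi'_t$ are independent, bounded and centered, with laws that do not depend on $t$. I assume that $\xi_t$ has a density, and I allow $\xi_t'=0$. Then $s^2(x)=\mathbb E\zeta(x)^2\asymp1$.

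In this section the detuning $\eta_t=\eta$ is constant. Put

$$\nu=\varepsilon N,\qquad \theta^2=|\eta|D+\nu^2 .$$

I assume that $\theta$ is small in terms of the fixed quantities, independently of $p/q$. The letter $\delta$ stands for any bound of the form $Ce^{-c/\nu^2}$, with $\delta=0$ when $\varepsilon=0$.

**Lemma 3.** *Fix $L$ and a small $\lambda>0$. If $X_0=x\in G_j$, then except with probability $\delta$,*

$$|X_t-f^tx|\le\lambda\ell_{j+t}\qquad\text{for all }t\le Lq .$$

*Proof.* Shift the indices so that $f^tx\in G_t$, and let $e_t=|X_t-f^tx|/\ell_t$. The time interval splits into boundedly many runs and critical steps. It suffices to show that, on each piece, $e_t$ stays below a prescribed small $\lambda'$ if it starts below $c\lambda'$. The thresholds can then be chosen backwards.

For a critical step, $e_{t+1}\le Ce_t+C\theta$. For a run ending at time $m$, put

$$Y_t=\big(f^{m-t}(X_t)-f^mx\big)/\ell_m .$$

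By Lemma 2(a,b), $|Y_t|\asymp e_t$ while $e_t$ is small. Until $e_t$ exceeds $\lambda'$, Taylor's formula gives

$$Y_{t+1}-Y_t=\frac{\varepsilon\zeta_t(X_t)}{\ell_m}\,\partial f^{m-t-1}(fX_t)+O\Big(\frac{|\eta|}{\ell_{t+1}}+\frac{\varepsilon^2}{\ell_{t+1}^2}\Big).$$

The remainders sum to $O(\theta^2)$. The first terms are martingale differences bounded by $C\varepsilon/\ell_{t+1}$, and the squares of these bounds sum to at most $C\nu^2$. The maximal Azuma–Hoeffding inequality, applied to the stopped process, completes the proof. ∎

Over an infinite record the noise may carry the orbit from one cluster to another. The next lemma controls these slips. Let $V_j(\kappa)=[x_j-\kappa\ell_j,\,x_j+\kappa\ell_j]$ and $V(\kappa)=\bigcup_jV_j(\kappa)$.

**Lemma 4.** *Fix a small $\kappa>0$ and let $\varepsilon>0$. For every stationary probability measure $\mu$ and every $j$,*

$$|q\mu(V_j(\kappa))-1|+q\mu(G_j\setminus V(\kappa))\le\delta .$$

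*Proof. Escape from the repelling cycle.* Fix a small $\kappa_1$. Call $x\in G_j$ safe if $|x-z_j|\ge\kappa_1\ell_j/2$. By Lemma 2(d), Lemma 3 with $\varepsilon=0$, and the intermediate value theorem, $f+\eta$ has a cycle $z_j^*$ with $|z_j^*-z_j|\le\kappa_1\ell_j/4$.

Shift the indices so that $X_0\in G_0$. Let $T$ be the first time that $|X_t-z_t^*|>\kappa_1\ell_t$. Then $X_T$ is safe. I claim that $\mathbb ET\le Cq/\nu^2$.

For $0\le t\le q$ put $\Phi_t=f^{q-t}/\ell_0$ and $U_t=\Phi_t(X_t)-\Phi_t(z_t^*)$. Before time $T$ we have $|U_t|\asymp|X_t-z_t^*|/\ell_t$. Writing $\Phi=\Phi_{t+1}$,

$$
\begin{aligned}
U_{t+1}-U_t={}&\big[\Phi(fX_t+\eta+\varepsilon\zeta_t(X_t))-\Phi(fX_t+\eta)\big]\\
&+\big[\Phi(fX_t+\eta)-\Phi(fX_t)-\Phi(fz_t^*+\eta)+\Phi(fz_t^*)\big].
\end{aligned}
$$

Condition on the past and use Lemma 2(a,b). The second bracket is determined, and is $O(|\eta||U_t|/\ell_{t+1})$. The first has mean $O(\varepsilon^2/\ell_{t+1}^2)$ and second moment at least $c\varepsilon^2/\ell_{t+1}^2$. Since $|U_t|\le C\kappa_1$ is small,

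$$\mathbb E\big[U_{t+1}^2\mid\text{past}\big]\ge\Big(1-\frac{C|\eta|}{\ell_{t+1}}\Big)U_t^2+\frac{c\varepsilon^2}{\ell_{t+1}^2}.$$

Let $Z_t$ be $U_t^2$ divided by the product of the factors in parentheses accumulated in the current period. This product is at least $1-C\theta^2$. At the end of each period, restart the construction. Restarting multiplies $|U|$ by a value of $g'$ near $z_0$, which is at least $1+c$. It therefore does not decrease $Z$.

Thus $Z$ is bounded up to time $T$, and gains at least $c\varepsilon^2/\ell_{t+1}^2$ in conditional mean at each earlier step. These gains add up to $c\nu^2$ per period, so optional stopping proves the claim.

*Total mass.* By Lemma 2(a,d), there is a fixed $L$ such that $f^tx\in V(\kappa/2)$ for all safe $x$ and all $t\ge Lq$. By Lemma 3, a noisy orbit from a safe point lies in $V(\kappa)$ for $Lq\le t\le2Lq$, except with probability $\delta$.

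Points of $V(\kappa)$ are safe, so this can be applied at the times $T,T+Lq,T+2Lq,\dots$. Among the first $mLq$ times, the expected fraction spent outside $V(\kappa)$ is at most $C/(m\nu^2)+m\delta$. Start from $\mu$ and take $m\approx\delta^{-1/2}$. After a change in the constants of $\delta$, this gives

$$\mu(V(\kappa)^c)\le\delta .$$

*Mass of one gap.* By Lemmas 2(b) and 3, there is a fixed $\kappa'>0$ with the following property. An orbit starting in $G_j\setminus V(\kappa)$ is in $G_{j+t}\setminus V(\kappa')$ at each time $t<q$, with probability at least $1/2$. These $q$ sets are disjoint. Stationarity therefore gives

$$q\mu(G_j\setminus V(\kappa))\le2\mu(V(\kappa')^c)\le\delta .$$

Likewise, an orbit starting in $V_j(c\kappa)$ is in $V_{j+t}(\kappa)$ at time $t<q$, except with probability $\delta$. For all $i,j$ it follows that

$$\mu(V_i(\kappa))\ge(1-\delta)\,\mu(V_j(c\kappa))\ge(1-\delta)\big(\mu(V_j(\kappa))-\delta/q\big).$$

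Summing over $i$, and separately over $j$, gives $q\mu(V_j(\kappa))=1+O(\delta)$. ∎

Let $H_j$ be the union of the two gaps adjacent to $x_j$. A *window* is an interval $W_j$ with $V_j(\kappa)\subset W_j\subset H_j$, for a fixed $\kappa>0$. Assigning each point to the nearest cycle point, as in [3], produces windows. Call a function $\varphi$ on $H_j$ *tame* if $\ell_j^r|\partial^r\varphi|\le C_r$ for all $r\ge0$, with fixed constants $C_r$.

**Lemma 5.** *Fix an even $R\ge0$. For tame $\varphi$ on $H_i$ there are coefficients, independent of $\eta,\varepsilon,\mu$ and the window, such that*

$$q\int_{W_i}\varphi\,d\mu=\sum_{2\alpha+\beta<R}c^{\alpha\beta}\eta^\alpha\varepsilon^\beta+O(\theta^R),\qquad |c^{\alpha\beta}|\le CD^\alpha N^\beta .$$

*Here $c^{00}=\varphi(x_i)$ and $c^{01}=0$.*

*Proof.* The method is the standard one of solving a Poisson equation, with a cutoff carried along the cycle. The case $R=0$ follows from Lemma 4. Assume the result for $R-2$. Since $\delta=O(\theta^R)$, Lemma 4 lets us subtract a constant and assume $\varphi(x_i)=0$.

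Let $I_0=V_0(\kappa_0)$, with $\kappa_0$ fixed and so small that $|g'|\le1/2$ there. For $1\le j\le q$ let $I_j=f^{-(q-j)}I_0$, so that $I_q=I_0$. By Lemma 2(a,b), $V_j(c\kappa_0)\subset I_j\subset V_j(C\kappa_0)$. Thus the $I_j$ are disjoint, and $fI_j\subset I_{j+1}$. On $I_j$ define

$$\psi_j=\sum_{m\ge0,\ j+m\equiv i}\varphi\circ f^m .$$

On $I_0$, each rescaled derivative of $g^m$ is $O(2^{-m})$, by the chain rule and induction on its order. Hence the series converges and satisfies the bounds of a tame function. Also $\psi_j-\psi_{j+1}\circ f$ equals $\varphi$ for $j\equiv i$ and vanishes otherwise.

Choose a rescaled smooth cutoff $\chi$, supported inside $I_0$ and equal to 1 on its middle half. Set $\Psi=(\chi\circ f^{q-j})\psi_j$ on $I_j$ for $1\le j\le q$, and $\Psi=0$ elsewhere. The cutoffs are carried into one another by $f$, except at the step from $x_0$ to $x_1$.

Consequently $\Psi-\Psi\circ f$ is bounded and vanishes outside $H_0\cup H_i$. It agrees with $\varphi1_{W_i}$ on $V(\kappa')$ for a fixed small $\kappa'$. Lemma 4 and stationarity give

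$$q\int_{W_i}\varphi\,d\mu=q\int\Big(\mathbb E\Psi\big(fx+\eta+\varepsilon\zeta(x)\big)-\Psi(fx)\Big)d\mu+O(\delta). \tag{5}$$

Partition the circle into windows. On the $j$th window the integrand equals

$$\sum_{1\le\alpha+\beta<R}\eta^\alpha\varepsilon^\beta\,\frac{\mathbb E\zeta(x)^\beta}{\alpha!\,\beta!}\,(\partial^{\alpha+\beta}\Psi)(fx)+O\Big(\frac{(|\eta|+\varepsilon)^R}{\ell_{j+1}^R}\Big).$$

The term $(\alpha,\beta)=(0,1)$ vanishes. The remainders contribute $O(\theta^R)$ in total.

Each coefficient function is $\ell_{j+1}^{-\alpha-\beta}$ times a tame function. For the terms that remain, $2\alpha+\beta\ge2$ and

$$\sum_j\ell_j^{-\alpha-\beta}\le D^\alpha N^\beta .$$

Apply the induction hypothesis to each coefficient function and sum over $j$. Terms with $2\alpha+\beta\ge R$ go into the remainder. This gives the expansion and the bounds on its coefficients. ∎

Apply the lemma to $(x-x_i)/\ell_i$, and denote the coefficients for $x-x_i$ by $c_i^{\alpha\beta}$. They satisfy $|c_i^{\alpha\beta}|\le C\ell_iD^\alpha N^\beta$. Three of them are needed explicitly.

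By (5), $c^{10}=\sum_j\Psi'(x_j)$ and $c^{02}=\frac12\sum_js^2(x_{j-1})\Psi''(x_j)$. Since $f'(0)=f''(0)=0$, iterates that include a step from $0$ contribute nothing. For $1\le i\le q$ we obtain

$$c_i^{10}=\sum_{j=1}^i\partial f^{i-j}(x_j),\qquad c_i^{02}=\frac12\sum_{j=1}^is^2(x_{j-1})\,\partial^2f^{i-j}(x_j). \tag{6}$$

The proof of Lemma 5 also applies when $\varepsilon=0$, $\eta$ is small, and $\mu$ is uniform on the attracting cycle of $f+\eta$. So $c_i^{20}$ is the second Taylor coefficient of that cycle in $\eta$:

$$c_1^{20}=0,\qquad c_{i+1}^{20}=f'(x_i)c_i^{20}+\tfrac12f''(x_i)(c_i^{10})^2 . \tag{7}$$

## 3 Scaling function

The segments of level $k$ and the steps of the scaling function are

$$\Delta_s^{(k)}=|x_{s+q_k}-p_k-x_s|,\qquad \sigma_s^{(k)}=\frac{\Delta_s^{(k+1)}}{\Delta_s^{(k)}}\quad(-1\le k\le n-2).$$

Level $-1$ is the whole circle. For $s\ge q_k$, reference [3] puts a different segment in the denominator. The upper bounds below hold segment by segment, and hence for either convention. The lower bound uses only $s=0$ and $s=1$, the scalings at the inflection point and at its image.

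Given approximate cycle points $\bar x_i$, form $\bar\sigma$ in the same way and define the error

$$E=\max_{k,s}\big|\log(\bar\sigma_s^{(k)}/\sigma_s^{(k)})\big| .$$

A segment contains a gap adjacent to each of its endpoints. By Lemma 1, for small $e$,

$$|\bar x_i-x_i|\le e\,\ell_i\ \text{ for all }i\quad\Longrightarrow\quad E\le Ce . \tag{8}$$

The converse fails in general, because a locally affine displacement preserves ratios. The next lemma rules this out for the displacements produced by averaging. The reason is that $f$ is convex on one side of the inflection point and concave on the other.

For displacements $b_i$, with $b_0=b_q$, define

$$A_k=\frac{b_{q_k}-b_0}{y_k},\qquad B_k=\frac{b_{q_k+1}-b_1}{h(y_k)} .$$

These are the relative changes of $\Delta_0^{(k)}$ and $\Delta_1^{(k)}$. Note that $A_{-1}=B_{-1}=0$.

**Lemma 6.** *Suppose that $|b_i|\le C\Theta\ell_i$ for all $i$, and that*

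$$b_{i+1}=b_1+f'(x_i)b_i+\tfrac12f''(x_i)v_i,\qquad v_i\ge0\quad(1\le i<q). \tag{9}$$

*For an integer $L\ge1$, let $e_L$ be the largest of $|A_{k+1}-A_k|$ and $|B_{k+1}-B_k|$ over $\max(-1,n-L-2)\le k\le n-2$. Then, with $C$ independent of $L$,*

$$\frac{|b_0|}{\ell_0}+\frac{v_{q_{n-1}}}{\ell_0^2}\le C\Gamma,\qquad \Gamma=Le_L+\frac{\Theta}{\sqrt L}.$$

*Proof.* I first show that $|A_k|+|B_k|\le C\Gamma$ for $k=n-1,n-2$. If $n\le L+1$, this follows by summing differences from level $-1$.

Otherwise let $\gamma_k=\ell_{q_k}/|y_k|$. Lemma 2(c) gives $\sum_{k=1}^{n-1}\gamma_k^2\le C$. So some $k$ with $n-1-L\le k\le n-2$ has $\gamma_k+\gamma_{k+1}\le C/\sqrt L$.

By (1), $\ell_{q_m+1}\le C\ell_{q_m}y_m^2$ and $|h(y_m)|\asymp|y_m|^3$. For $m=k,k+1$ it follows that

$$A_m=-\frac{b_0}{y_m}+O\Big(\frac\Theta{\sqrt L}\Big),\qquad B_m=-\frac{b_1}{h(y_m)}+O\Big(\frac\Theta{\sqrt L}\Big).$$

In each formula the main terms for $m=k$ and $m=k+1$ have opposite signs. Each is therefore bounded by their difference, which is at most $e_L+C\Theta/\sqrt L$. Summing at most $L$ further differences proves the claim.

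Now take $k=n-1$ or $n-2$, and apply (9) with $i=q_k$. Writing $y=y_k$, it reads

$$h(y)B_k=h'(y)(b_0+yA_k)+\tfrac12h''(y)v_{q_k}.$$

Divide by $yh'(y)$ and use (3):

$$\frac{b_0}{y}+\frac{\pi\cot\pi y}{y}\,v_{q_k}=\frac{h(y)}{yh'(y)}B_k-A_k=O(\Gamma).$$

Here $|y|\asymp\ell_0$, and by (3) the coefficient of $v_{q_k}$ is positive and comparable to $\ell_0^{-2}$.

The two values of $y$ have opposite signs. For one of them, both terms on the left are nonnegative, and this gives $|b_0|/\ell_0\le C\Gamma$. The equation for $k=n-1$ then gives $v_{q_{n-1}}/\ell_0^2\le C\Gamma$. ∎

## 4 Averaged orbits

Now let the detuning drift. I assume that $\eta_t$ is deterministic, that $|\eta_t|\le\eta_*$, that $\eta_{t+1}-\eta_t\to0$, and that $\eta_t$ has a limiting distribution. Brackets $\langle\cdot\rangle$ denote averages over that distribution. Constant detuning is a special case. Put

$$\tau=\eta_*D+\varepsilon N,\qquad \Theta=|\langle\eta\rangle|D+\langle\eta^2\rangle D^2+\varepsilon^2N^2 .$$

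For a record of length $T$, let $\bar x_i(T)$ be the mean of the points that fall in the window $W_i$. Let $E(T)$ be the error of the resulting scaling function.

**Theorem 1.** *There are $\tau_0,c,C>0$, independent of $p/q$, such that the following holds whenever $\varepsilon>0$ and $\tau\le\tau_0$. For every initial point, almost surely,*

$$c\,\Theta\le\liminf_{T\to\infty}E(T)\le\limsup_{T\to\infty}E(T)\le C\,\Theta .$$

*The lower bound already holds for the steps $s=0,1$ of a bounded number of the finest levels. Every limit point of the averaged orbit satisfies*

$$\bar x_i=x_i+b_i+O(\tau\Theta\ell_i),\qquad b_i=\langle\eta\rangle c_i^{10}+\langle\eta^2\rangle c_i^{20}+\varepsilon^2c_i^{02}, \tag{10}$$

*with the coefficients given by (6) and (7).*

*Proof.* Let $P_\eta$ be the transition operator at constant detuning $\eta$. For continuous $u$ and $\psi$, the terms

$$u(\eta_t)\big[\psi(X_{t+1})-P_{\eta_t}\psi(X_t)\big]$$

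are bounded martingale differences, so their averages tend to zero almost surely. Since the drift is slow, $u(\eta_t)\psi(X_{t+1})$ may be replaced by $u(\eta_{t+1})\psi(X_{t+1})$.

Take countable dense families of $u$ and $\psi$. Almost surely, every weak limit of the empirical measures of $(\eta_t,X_t)$ then has conditional measures $\mu_\eta$ that are stationary for $P_\eta$, for almost every $\eta$. These have no atoms, because $\xi$ has a density. So every limit point of the averaged orbit has the form

$$\bar x_i-x_i=\frac{\big\langle q\int_{W_i}(x-x_i)\,d\mu_\eta\big\rangle}{\big\langle q\mu_\eta(W_i)\big\rangle}. \tag{11}$$

The denominator is $1+O(\delta)$ by Lemma 4. Expand the numerator by Lemma 5 with $R=6$. In units of $\ell_i$, the remainder is at most

$$C\big(\langle|\eta|^3\rangle D^3+\nu^6\big)\le C\tau\Theta .$$

Every term of the expansion other than the three in $b_i$ is bounded by $C|\langle\eta\rangle|D\nu$, $C\langle\eta^2\rangle D^2\nu$ or $C\nu^3$. Each of these is $O(\tau\Theta)$, which proves (10). Since $|b_i|\le C\Theta\ell_i$, the upper bound follows from (8).

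For the lower bound, (6) and (7) show that $b_i$ satisfies (9), with $b_1=\langle\eta\rangle$ and

$$v_i=\langle\eta^2\rangle(c_i^{10})^2+\varepsilon^2\sum_{j=1}^is^2(x_{j-1})\big(\partial f^{i-j}(x_j)\big)^2 .$$

If $q_{n-1}<j\le q$, then $x_j$ is adjacent to $x_{j-q_{n-1}}$, and $j-q_{n-1}\le q_{n-1}$. Hence the first $q_{n-1}$ terms of $D$ and of $N^2$ make up at least a fixed fraction of these sums. Since $\ell_{q_{n-1}}\asymp\ell_0$, Lemma 2(b) gives

$$v_{q_{n-1}}/\ell_0^2\asymp\langle\eta^2\rangle D^2+\varepsilon^2N^2 .$$

It also gives $c_q^{10}\asymp\ell_0D$, so that

$$|\langle\eta\rangle|D\le C|b_0|/\ell_0+C\big(\langle\eta^2\rangle D^2+\varepsilon^2N^2\big).$$

Together these imply $\Theta\le C\big(|b_0|/\ell_0+v_{q_{n-1}}/\ell_0^2\big)$.

By (10), and because $\Theta\le C\tau$, the errors in $\log\Delta_0^{(k)}$ and $\log\Delta_1^{(k)}$ are $A_k+O(\tau\Theta)$ and $B_k+O(\tau\Theta)$. Thus $e_L\le E_L+C\tau\Theta$, where $E_L$ is the error restricted to $s=0,1$ and the levels used in Lemma 6. That lemma now gives

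$$\Theta\le CLE_L+CL\tau\Theta+C\Theta/\sqrt L .$$

Fix $L$ with $C/\sqrt L\le1/3$, and then $\tau_0$ with $CL\tau_0\le1/3$. It follows that $E_L\ge c\Theta$. ∎

Even without detuning, the error is comparable to $\varepsilon^2N^2$, which is at least $\varepsilon^2q^3$. This proves, for weak noise, the kind of non-convergence observed in [3]. In this regime the cause is the curvature term in (9). The choice of windows, and so the assignment of stray points, has no effect at any order of the expansion. The restriction $q\ge3$ is needed, since for $p/q=1/2$ the second derivative of $f$ vanishes at both cycle points.

One might instead average by time index, taking the mean of $X_{i+tq}$ over $t$. The next result shows that this also fails. A related dichotomy for the stationary measures of random circle diffeomorphisms is studied in [13].

**Theorem 2.** *Let $\eta$ be constant, $\varepsilon>0$, and $\xi$ uniform on $[-1,1]$. Let $\rho_\pm$ be the rotation numbers of $f+\eta\pm\varepsilon$.*

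*(a) Suppose that $\rho_-<\rho_+$ and that $0$ is in the support of $\xi'$. Then, almost surely, the time index averages of any bounded measurable function on the circle converge to a value independent of $i$. All $q$ averaged points coincide. No smallness assumption is needed.*

*(b) Suppose that $\rho_-=\rho_+=p/q$, $\xi'=0$ and $X_0=0$. Then, almost surely, averaging by time index is the same as averaging over the windows bounded by the points $z_j$. Theorem 1 therefore applies to it when $\tau\le\tau_0$.*

For $\xi'=0$ and small $\tau$ the two cases are exhaustive. Indeed, the cycle $z_j^*$ of Lemma 4 shows that $\rho_-\le p/q\le\rho_+$.

*Proof.* (a) By continuity, choose $\varepsilon'<\varepsilon$ such that $F_\pm=f+\eta\pm\varepsilon'$ still have different rotation numbers. The event $\varepsilon|\xi'|\le\varepsilon-\varepsilon'$ has positive probability. So the transition kernel dominates a multiple of the kernel for additive uniform noise of amplitude $\varepsilon'$.

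The $m$-step density of that kernel is lower semicontinuous in both arguments. By monotonicity, it is positive on $(F_-^mx,F_+^mx)$. For large $m$ this interval has length greater than one for every $x$. By compactness, the density on the circle is then bounded below.

This is Doeblin's condition. The chain and its $q$-step skeleton have the same unique stationary measure, and the law of large numbers for the skeleton gives the claim.

(b) Let $u=\max(\eta+\varepsilon,0)$ and $F=f+u$. This map has rotation number $p/q$, and $X_t\le F^t(0)$. Lift $G_t$ and $z_t$ so that $G_t$ starts at $x_t$. I claim that $F^t(0)\le z_t$ for all $t$, which is clear if $u=0$.

Suppose that $u>0$ and $w=F^t(0)>z_t$. By Lemma 2(d), the point $f^m(w)$ either approaches the right end of $G_{t+m}$ or lies beyond it. Since $F^m(w)\ge f^m(w)+u$, the point $F^{t'}(0)$ lies beyond the right end of $G_{t'}$ for all large $t'$.

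Choose $t'$ so that this end is an integer. That integer is $(t'p+1)/q$, so the rotation number of $F$ exceeds $p/q$, a contradiction.

The same argument applies on the left. Thus $X_t$ almost surely lies in the interval around $x_t$ bounded by the two nearest points $z_j$. These intervals are windows, by Lemma 2(d). ∎

The averaging test in [3] uses noise of amplitude $10^{-3}$. The figures given there put the width of the tongue at about $1.2\times10^{-4}$, so that test falls under case (a).

Since the bias has an expansion that is uniform in the period, it can be reduced by Richardson extrapolation.

**Theorem 3.** *Fix $M\ge1$. Let $\bar x^{(m)}$, $1\le m\le M$, be limiting averaged orbits at noise amplitudes $m\varepsilon>0$, with the same distribution of drift. Define weights by*

$$\sum_mw_m=1,\qquad \sum_mw_mm^\beta=0\quad(2\le\beta\le M).$$

*If $\tau\le\tau_0(M)$, then almost surely the scaling function of $\sum_mw_m\bar x^{(m)}$ has error*

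$$E\le C_M\Big(|\langle\eta\rangle|D+\langle\eta^2\rangle D^2+(\varepsilon N)^{M+1}\Big),$$

*uniformly in $p/q$. If the laws of $\xi$ and $\xi'$ are symmetric, imposing the conditions for $\beta=2,4,\dots,2M-2$ instead improves the last term to $(\varepsilon N)^{2M}$.*

*Proof.* A nonzero polynomial with at most $M$ terms has at most $M-1$ positive roots. The equations for the weights therefore have a unique solution.

Expand (11) by Lemma 5, with an even $R\ge\max(2M,4)$, and work in units of $\ell_i$. Terms with $\alpha=1$ are $O(|\langle\eta\rangle|D)$, and terms with $\alpha\ge2$ are $O(\langle\eta^2\rangle D^2)$. The remainder is $O(\langle\eta^2\rangle D^2+\nu^R)$.

Among the terms with $\alpha=0$, those with $\beta=0,1$ vanish and those with $2\le\beta\le M$ cancel. The rest are $O(\nu^{M+1})$. For symmetric laws the odd moments of $\zeta(x)$ vanish, and the induction in Lemma 5 produces only even $\beta$. In both cases (8) completes the proof. ∎

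For example, with uniform noise and no drift, $(4\bar x^{(1)}-\bar x^{(2)})/3$ has error $O((\varepsilon N)^4)$. A single averaged orbit has error comparable to $(\varepsilon N)^2$. The weights require no knowledge of the map.

## 5 Conclusions

Within the range of Theorem 1, an averaged orbit gives the scaling function of the noiseless cycle to accuracy $e$ precisely when, up to constants,

$$|\langle\eta\rangle|\lesssim \frac eD,\qquad \langle\eta^2\rangle\lesssim\frac e{D^2},\qquad \varepsilon^2\lesssim\frac e{N^2}.$$

The three effects cannot compensate for one another. A centered drift is worse than white noise of the same variance by a factor comparable to $D^2/N^2$. By Lemma 1, this factor grows exponentially with the length of the continued fraction. The contribution of the noise can be reduced by extrapolation if its amplitude can be varied.

These results have limits. The constants are not evaluated, so Theorem 1 does not certify the numerical values in [3]. The error is measured in the maximum norm over steps and levels, whereas [3] uses the area between two five-step approximations. For short continued fractions the lower bound may involve the coarsest levels. The comparison is with the noiseless superstable cycle, and its distance from the universal scaling function is a separate source of error. Drift away from the critical line is not treated.
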